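# A Short Proof of the Classification of Bar Recursors and Products of Selection Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escardó and Oliva showed that the iterated products of selection functions and their variants fall into two classes under definability in system $T$. One class contains Spector's bar recursion, and the other, which is strictly stronger, contains modified bar recursion. We give a short proof of this classification. It uses one bar induction, and needs neither Spector's search functional nor S1–S9 computability. It also removes two side conditions whose necessity they left open.

## 1. Introduction

Spector [14] extended Gödel's dialectica interpretation to classical analysis by adding bar recursion to system $T$. A different recursion does the same work for realizability. It originates with Berardi, Bezem and Coquand [1], and was studied by Berger and Oliva [3, 4] under the name *modified bar recursion*.

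Escardó and Oliva [7] related both recursions to infinite products of selection functions. Assuming bar induction and continuity, they proved that:

- the explicitly controlled products, simple or dependent, are $T$-equivalent to Spector's bar recursion;
- the implicitly controlled products, simple or dependent, are $T$-equivalent to modified bar recursion;
- the second class is strictly stronger than the first.

Their proof involves four separate bar inductions and an analysis of Spector's search functional. It also imports two substantial results: that Spector's restricted recursor defines his general one [10], and that modified bar recursion is not S1–S9 computable [4]. Bezem [5] had earlier compared variants of Spector's scheme. Powell [12] extended the classification to open recursion, but we know of no simplification of its proof.

We reprove the classification (Theorem 6.1), importing only the fact that the continuous functionals model bar recursion. Four observations shorten the argument.

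- A recursor that returns a *function of the current state* defines all the explicit products at once (Theorem 3.3).
- A result stored in a sequence can be retrieved by searching up to the value of the control functional. There is no need to locate the point where the recursion stops (Theorems 3.4 and 5.1).
- Every bar induction in the classification can be replaced by one short lemma (Lemma 2.2).
- Strictness follows from a logical relation (Lemma 5.2).

The first two observations remove bar induction from Theorem 3.7 of [7] and Spector's condition from its Theorem 5.8. Both possibilities are raised as open questions there. Several of our encodings come from earlier work and are credited where they occur. For completeness we also include the two known interpretations of analysis (Sections 3.4 and 4.3), which the classification does not use.

## 2. Preliminaries

### 2.1. Formal systems and notation

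We work in fully extensional Heyting arithmetic $\mathrm{HA}^\omega$, with types built from $\mathbb B$ and $\mathbb N$ by $\times$, $\to$ and finite sequences $X^*$. This is the standard system $T$ on which [7] focuses, so all entries of a sequence have the same type.

Each type has a constant $\mathbf 0$, defined componentwise at products and pointwise at function types. We write $*$ for concatenation and $[\alpha](n)$ for the first $n$ entries of $\alpha$. The sequence $s\,@\,\alpha$ is $\alpha$ with its first $|s|$ entries replaced by $s$. For $q\colon X^{\mathbb N}\to R$ we put $q_s(\alpha)=q(s*\alpha)$ and $q_x=q_{\langle x\rangle}$.

The *discrete* types are generated together with the *compact* ones:
$$C::=\mathbb B\mid C\times C\mid D\to C,\qquad D::=\mathbb B\mid\mathbb N\mid D\times D\mid D^*\mid C\to D .$$

We use two additional principles. *Continuity*, $\mathrm{CONT}$, says that for $q\colon X^{\mathbb N}\to R$ with $R$ discrete, and for any $\alpha$, some $q_{[\alpha](n)}$ is constant. *Bar induction*, $\mathrm{BI}$, infers $P(\langle\,\rangle)$ from
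$$S(\langle\,\rangle),\qquad \forall\alpha{\in}S\,\exists n\,P([\alpha](n)),\qquad \forall s{\in}S\,\big(\forall x\,(S(s*x)\to P(s*x))\to P(s)\big).$$
Here $\alpha\in S$ means that every initial segment of $\alpha$ satisfies $S$. Except in Theorem 4.5, $S$ is the true predicate.

The sum $X\uplus A$ is represented by $\mathbb B\times X\times A$, with
$$\mathsf{call}(x)=\langle\mathsf{tt},x,\mathbf 0\rangle,\qquad \mathsf{ans}(a)=\langle\mathsf{ff},\mathbf 0,a\rangle .$$
An element with flag $\mathsf{ff}$ is an *answer*. The *content* of an element is its third component. For $s\colon X^*$, the sequence $\hat s$ is obtained by applying $\mathsf{call}$ to each entry. For a finite or infinite sequence $\alpha$ over $X\uplus A$, the sequence of its $X$-components is $\check\alpha$. For $\omega\colon X^{\mathbb N}\to\mathbb N$ we put $\check\omega(\alpha)=\omega(\check\alpha)$.

### 2.2. The recursion schemes

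The parameters are selection functions $\varepsilon_s\colon(X\to R)\to X$, quantifiers $\phi_s\colon(X\to R)\to R$, and a length function $l\colon R\to\mathbb N$. We usually suppress them. The four *dependent* products are
$$
\begin{aligned}
\mathsf{EPQ}_s(q)&=\begin{cases}q(\mathbf 0)&\text{if } l(q(\mathbf 0))<|s|\\ \phi_s(\lambda x.\,\mathsf{EPQ}_{s*x}(q_x))&\text{otherwise,}\end{cases}\\
\mathsf{EPS}_s(q)&=\begin{cases}\mathbf 0&\text{if } l(q(\mathbf 0))<|s|\\ c*\mathsf{EPS}_{s*c}(q_c)&\text{otherwise,}\end{cases}
\qquad c=\varepsilon_s(\lambda x.\,q_x(\mathsf{EPS}_{s*x}(q_x))),\\
\mathsf{IPS}_s(q)&=c*\mathsf{IPS}_{s*c}(q_c),\qquad c=\varepsilon_s(\lambda x.\,q_x(\mathsf{IPS}_{s*x}(q_x))),\\
\mathsf{MBR}_s(q)&=\varepsilon_s(\lambda x.\,q_x(\mathsf{MBR}_{s*x}(q_x))).
\end{aligned}
$$
In $\mathsf{MBR}$ the selection functions are *skewed*, meaning $\varepsilon_s\colon(X\to R)\to X^{\mathbb N}$. The *simple* products $\mathsf{epq},\mathsf{eps},\mathsf{ips},\mathsf{mbr}$ are obtained by writing $n$ for $s$ and $|s|$, and $n+1$ for $s*x$ and $s*c$.

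The three traditional recursors keep $q$ and the control $\omega\colon X^{\mathbb N}\to\mathbb N$ fixed:
$$
\begin{aligned}
\mathsf{BR}_s&=\begin{cases}q_s(\mathbf 0)&\text{if }\omega_s(\mathbf 0)<|s|\\ \phi_s(\lambda x.\,\mathsf{BR}_{s*x})&\text{otherwise,}\end{cases}\\
\mathsf{SBR}_s&=s\,@\begin{cases}\mathbf 0&\text{if }\omega_s(\mathbf 0)<|s|\\ \mathsf{SBR}_{s*c}&\text{otherwise,}\end{cases}\qquad c=\varepsilon_s(\lambda x.\,\mathsf{SBR}_{s*x}),\\
\mathsf{MBR}'_s&=s*\varepsilon_s(\lambda x.\,q(\mathsf{MBR}'_{s*x})).
\end{aligned}
$$
In $\mathsf{SBR}$ we have $R=X^{\mathbb N}$, and in $\mathsf{MBR}'$ the $\varepsilon_s$ are skewed. These are Spector's general and restricted bar recursion, and modified bar recursion.

We call $\mathsf{eps},\mathsf{epq},\mathsf{EPS},\mathsf{EPQ},\mathsf{BR},\mathsf{SBR}$ *explicit*, and refer to their case distinction as the *test*. The other five schemes are *implicit*, and their outcome type $R$ is taken to be discrete. Our reductions from implicit schemes leave $R$ unchanged, and those over $\mathrm{HA}^\omega$ are also valid without this restriction.

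**Definition 2.1.** We write $F\ge_T G$ over a theory $\mathcal S$ if each instance of the equation for $G$ is solved by a term of $T$ in instances of $F$, provably from $\mathcal S$ and the equation for $F$. Solutions are not assumed to be unique. We write $F=_TG$ if both $F\ge_TG$ and $G\ge_TF$.

The theory $\mathcal S$ appears in parentheses after the number of each result.

### 2.3. From paths to states

A traditional recursor remembers the path it has followed, whereas a product remembers only its current state. The next lemma passes from the first kind of recursion to the second. Let $z\cdot y$ be an operation $Z\times Y\to Z$, extended to $u\colon Y^*$ by iteration.

**Lemma 2.2** ($\mathrm{HA}^\omega+\mathrm{BI}$)**.** *Let $H\colon Z\to(Y\to A)\to A$ and $G\colon Z\times Y^*\to A$. Suppose that*

1. *$G(z,u)=H(z\cdot u)(\lambda y.\,G(z,u*y))$ for all $z$ and $u$;*
2. *for all $z$ and $\alpha$, some $H(z\cdot[\alpha](k))$ is a constant function.*

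*Then $F(z)=G(z,\langle\,\rangle)$ satisfies $F(z)=H(z)(\lambda y.\,F(z\cdot y))$.*

*Proof.* Fix $z$ and $y$, and let $P(u)$ be the equation $G(z,y*u)=G(z\cdot y,u)$. By (1), its two sides are the values of $H((z\cdot y)\cdot u)$ at
$$\lambda y'.\,G(z,y*u*y')\qquad\text{and}\qquad\lambda y'.\,G(z\cdot y,u*y').$$
So $P(u)$ holds if that function is constant, and also if $P(u*y')$ holds for all $y'$. By (2) and $\mathrm{BI}$ we get $P(\langle\,\rangle)$, which says $G(z,\langle y\rangle)=F(z\cdot y)$. Now apply (1) with $u=\langle\,\rangle$. ∎

## 3. Explicitly Controlled Products

It is convenient to separate the control from the outcome function. The *two-argument form* of an explicit product takes a pair $(\omega,q)$. It tests $\omega(\mathbf 0)<|s|$ (or $\omega(\mathbf 0)<n$) and passes $(\omega_x,q_x)$ to its recursive calls.

**Lemma 3.1** ($\mathrm{HA}^\omega$)**.** *Each of the four explicit products is $T$-equivalent to its two-argument form.*

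*Proof.* To recover the original form, take $\omega=l\circ q$. Conversely, use outcome type $R\times\mathbb N$, outcome function $\lambda\alpha.\langle q\alpha,\omega\alpha\rangle$ and $l=\pi_1$. Replace $\varepsilon_s$ by $\lambda p.\,\varepsilon_s(\pi_0\circ p)$. For quantifiers, replace $\phi_s$ by $\lambda p.\langle\phi_s(\pi_0\circ p),0\rangle$ and apply $\pi_0$ to the result. Both translations commute with passing from $(\omega,q)$ to $(\omega_x,q_x)$. ∎

We use the two-argument forms from now on.

### 3.1. A common core

**Definition 3.2.** The scheme $\mathsf{core}$, with values in an arbitrary type $R$, is specified by
$$\omega(\mathbf 0)\ge n\;\to\;\mathsf{core}_n(\phi)(\omega)=\phi_n(\lambda x.\,\mathsf{core}_{n+1}(\phi)(\omega_x)).$$
Nothing is required when $\omega(\mathbf 0)<n$.

**Theorem 3.3** ($\mathrm{HA}^\omega$)**.** *$\mathsf{epq}\ge_T\mathsf{core}$, and $\mathsf{core}$ defines each of $\mathsf{epq},\mathsf{eps},\mathsf{EPQ},\mathsf{EPS}$.*

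*Proof.* For the first claim, take $\mathsf{core}_n(\phi)(\omega)=\mathsf{epq}_n(\phi)(\omega,\lambda\alpha.\mathbf 0)$.

For the second, let $Z$ be the type of states $z=(s,\omega,q)$, and put $z\cdot x=(s*x,\omega_x,q_x)$. Call $z$ *final* if $\omega(\mathbf 0)<|s|$. Both dependent equations have the shape
$$F(z)=\begin{cases}g(z)&\text{if $z$ is final}\\ H(z)(\lambda x.\,F(z\cdot x))&\text{otherwise,}\end{cases}$$
with values in some type $A$. For $\mathsf{EPQ}$, take $g(z)=q(\mathbf 0)$ and $H(z)=\phi_s$. For $\mathsf{EPS}$, take $g(z)=\mathbf 0$ and $H(z)(p)=c*p(c)$, where $c=\varepsilon_s(\lambda x.\,q_x(p(x)))$.

We use $\mathsf{core}$ with values in $Z\to A$. For $f\colon Z\to A$, let $\mathrm{val}(f,z)$ be $g(z)$ if $z$ is final and $f(z)$ otherwise. Define
$$\psi_n(P)=\lambda z.\,H(z)(\lambda x.\,\mathrm{val}(P(x),z\cdot x)),\qquad F(z)=\mathrm{val}(\mathsf{core}_{|s|}(\psi)(\omega),z).$$
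If $z$ is final then $F(z)=g(z)$. Otherwise the equation for $\mathsf{core}$ applies, and
$$F(z)=H(z)\big(\lambda x.\,\mathrm{val}(\mathsf{core}_{|s|+1}(\psi)(\omega_x),z\cdot x)\big)=H(z)(\lambda x.\,F(z\cdot x)).$$
For the simple products, use states $(n,\omega,q)$. ∎

### 3.2. Quantifiers from selection functions

A selection function can report the value of a quantifier by writing it into the sequence. This device is used in [4] and [7, Theorem 5.8], together with Spector's search functional. We search only up to the value of the control. A search bounded in this way appears, for another purpose, in [11, §2.1].

**Theorem 3.4** ($\mathrm{HA}^\omega$)**.** *$\mathsf{EPS}\ge_T\mathsf{EPQ}$ and $\mathsf{eps}\ge_T\mathsf{epq}$.*

*Proof.* Let $Y=X\uplus R$. Given $n,\omega,q$, call position $i$ of $\alpha\colon Y^{\mathbb N}$ *visible* if $n+i\le\omega(\check\alpha)$. Let $Q^{n,\omega,q}(\alpha)$ be the content of the first visible answer in $\alpha$, or $q(\check\alpha)$ if there is none. The search is bounded, so $Q$ is a term of $T$. Prefixing a call shifts every position by one, and hence
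$$(Q^{n,\omega,q})_{\mathsf{call}(x)}=Q^{n+1,\omega_x,q_x}.\tag{i}$$

Put $\delta_u(P)=\mathsf{ans}(\phi_{\check u}(\lambda x.\,P(\mathsf{call}(x))))$, and let $W$ be $\mathsf{EPS}$ with selection functions $\delta$. We need only two properties of $W$, both for all $u,\omega',Q$.

- (ii) Every entry of $W_u(\omega',Q)$ has $X$-component $\mathbf 0$.
- (iii) If $\omega'(\mathbf 0)\ge|u|$, then $W_u(\omega',Q)(0)=\delta_u(\lambda y.\,Q_y(W_{u*y}(\omega'_y,Q_y)))$.

Property (iii) is part of the defining equation. Property (ii) follows by induction on the position, since each entry is either $\mathbf 0$ or a value of $\delta$.

Now define
$$\mathsf{EPQ}_s(\omega,q)=Q(\alpha),\qquad\text{where } Q=Q^{|s|,\omega,q}\text{ and }\alpha=W_{\hat s}(\check\omega,Q).$$
By (ii), $\check\alpha=\mathbf 0$. If $\omega(\mathbf 0)<|s|$, then no position is visible and $Q(\alpha)=q(\mathbf 0)$. Otherwise position $0$ is visible, and by (iii) it holds an answer. Using (i),
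$$Q(\alpha)=\phi_s\big(\lambda x.\,Q_{\mathsf{call}(x)}(W_{\widehat{s*x}}(\check\omega_{\mathsf{call}(x)},Q_{\mathsf{call}(x)}))\big)=\phi_s(\lambda x.\,\mathsf{EPQ}_{s*x}(\omega_x,q_x)).$$
For the simple products, replace $s,\hat s,u,\check u$ by a numerical index. ∎

### 3.3. Relation to Spector's bar recursion

The equivalence in the next theorem is due to Spector [14] in one direction and to Oliva and Powell [10] in the other.

**Theorem 3.5** ($\mathrm{HA}^\omega$)**.** *$\mathsf{EPQ}\ge_T\mathsf{BR}$, $\;\mathsf{EPS}\ge_T\mathsf{SBR}$, and $\mathsf{BR}=_T\mathsf{SBR}$.*

*Proof.* Since $(q_s)_x=q_{s*x}$, and likewise for $\omega$, the terms
$$\mathsf{BR}_s=\mathsf{EPQ}_s(\omega_s,q_s),\qquad \mathsf{SBR}_s=s*\mathsf{EPS}_s(\omega_s,\lambda\alpha.\,s*\alpha)$$
satisfy the required equations. Also, $\mathsf{SBR}$ is the instance of $\mathsf{BR}$ in which $q$ is the identity and $\phi_s(p)=s\,@\,p(\varepsilon_s(p))$.

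It remains to define $\mathsf{BR}$ from $\mathsf{SBR}$. For $\gamma\colon(X\uplus R)^{\mathbb N}$, let $\mathrm{val}(\gamma,s)$ be $q_s(\mathbf 0)$ if $\omega_s(\mathbf 0)<|s|$, and the content of $\gamma(|s|)$ otherwise. Run $\mathsf{SBR}$ with control $\check\omega$ and selection functions
$$\delta_u(P)=\mathsf{ans}\big(\phi_{\check u}(\lambda x.\,\mathrm{val}(P(\mathsf{call}(x)),\check u*x))\big),$$
and put $\mathsf{BR}_s=\mathrm{val}(\mathsf{SBR}_{\hat s},s)$. If $\omega_s(\mathbf 0)<|s|$, this is $q_s(\mathbf 0)$. Otherwise the test of $\mathsf{SBR}$ fails at $\hat s$, so $\mathsf{SBR}_{\hat s}(|s|)=\delta_{\hat s}(\lambda y.\,\mathsf{SBR}_{\hat s*y})$. The content of this entry is $\phi_s(\lambda x.\,\mathsf{BR}_{s*x})$. ∎

We now return from $\mathsf{BR}$ to $\mathsf{core}$. Only result type $\mathbb N$ is needed, which will matter when we compare the two classes. The reduction of the result type follows an idea of [4].

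**Theorem 3.6** ($\mathrm{HA}^\omega+\mathrm{BI}$)**.** *The instances of $\mathsf{BR}$ with $R=\mathbb N$ define $\mathsf{core}$ at all types.*

*Proof.* By induction on types, each $R$ is a $T$-definable retract of some $A\to\mathbb N$. (Use currying for function types, a boolean argument for products, and the fact that $R^*$ is a retract of $\mathbb N\times R^{\mathbb N}$.) If $d\circ e$ is the identity on $R$, a solution for the quantifiers $\lambda p.\,e(\phi_n(d\circ p))$ gives a solution for $\phi$ on applying $d$. So we may assume that $R=A\to\mathbb N$.

We apply Lemma 2.2 with $Y=X\times A$, states $z=(n,\omega,a)$, and
$$z\cdot\langle x,b\rangle=(n+1,\omega_x,b),\qquad H(z)(p)=\begin{cases}0&\text{if }\omega(\mathbf 0)<n\\ \phi_n(\lambda x\lambda b.\,p\langle x,b\rangle)(a)&\text{otherwise.}\end{cases}$$
Let $G(z,u)$ be $\mathsf{BR}_u$ with control $\lambda\alpha.\,\omega(\pi_0\circ\alpha)$, quantifiers $\lambda v.\,H(z\cdot v)$ and outcome function $\lambda\alpha.0$. If the test of $\mathsf{BR}$ holds at $u$, then
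$$\omega_{\pi_0\circ u}(\mathbf 0)<|u|\le n+|u|,$$
so $H(z\cdot u)$ is constantly $0$. Hence condition (1) of the lemma holds whether or not the test succeeds.

For condition (2), it suffices that the test holds at some $[\alpha](k)$. This is Kreisel's argument [9, Lemma 3C]. Run $\mathsf{BR}$ with the same control and the quantifiers $\lambda v\lambda p.\,1+p(\alpha(|v|))$, and let $b_k$ be its value at $[\alpha](k)$. Then $b_k=b_{k+1}+1$ unless the test holds at $[\alpha](k)$. So the test holds for some $k\le b_0$.

With $F$ as in the lemma, $\mathsf{core}_n(\phi)(\omega)=\lambda a.\,F(n,\omega,a)$ satisfies Definition 3.2. ∎

### 3.4. The dialectica interpretation

Spector [14] reduced the interpretation of analysis to solving the equations below. The argument is his, in the form given in [7].

**Theorem 3.7** ($\mathrm{HA}^\omega$)**.** *From $\varepsilon,\omega,q$, the product $\mathsf{eps}$ defines $n,\alpha,p$ such that $n=\omega(\alpha)$, $\;\alpha(n)=\varepsilon_n(p)$ and $p(\alpha(n))=q(\alpha)$.*

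*Proof.* Put $e_s=\mathsf{eps}_{|s|}(\omega_s,q_s)$, $\;\alpha=e_{\langle\,\rangle}$ and $p_s(x)=q(s*x*e_{s*x})$. Suppose that $\alpha=s*e_s$ and $|s|\le\omega(\alpha)$. The test fails at $s$, since otherwise $\alpha=s*\mathbf 0$ and $\omega(\alpha)<|s|$. So $\alpha=s*c*e_{s*c}$ with $c=\varepsilon_{|s|}(p_s)$, which gives $\alpha(|s|)=c$ and $p_s(c)=q(\alpha)$. By induction this applies to $s=[\alpha](n)$ for all $n\le\omega(\alpha)$. Take $n=\omega(\alpha)$. ∎

## 4. Implicitly Controlled Products

### 4.1. Dependent variants

As in [7, Theorem 4.5], we give a simple product access to the history by letting its moves be functions of the history. The same encoding handles the skewed product, without the flags used there.

**Theorem 4.1** ($\mathrm{HA}^\omega$)**.** *$\mathsf{ips}\ge_T\mathsf{IPS}$ and $\mathsf{mbr}\ge_T\mathsf{MBR}$.*

*Proof.* Let $Y=X^*\to X$. For $\alpha\colon Y^{\mathbb N}$, define $\alpha^s(i)=\alpha(i)(s*[\alpha^s](i))$ by course-of-values recursion, and put $q^s(\alpha)=q(\alpha^s)$. By induction on the position,
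$$(y*\alpha)^s=y(s)*\alpha^{s*y(s)},\qquad\text{and so}\qquad (q^s)_y=(q_{y(s)})^{s*y(s)}.\tag{i}$$
Let $W$ be $\mathsf{ips}$ or $\mathsf{mbr}$, with the respective selection functions
$$\delta_n(P)=\lambda u.\,\varepsilon_u(\lambda x.\,P(\lambda v.x)),\qquad \delta_n(P)=\lambda i\lambda u.\,\varepsilon_{[u*\mathbf 0](n)}(\lambda x.\,P(\lambda v.x))(i).$$
Define $F_s(q)=(W_{|s|}(q^s))^s$. In the equation for $W_{|s|}(q^s)$, the argument of $\delta_{|s|}$ is $P=\lambda y.\,(q^s)_y(W_{|s|+1}((q^s)_y))$. By (i),
$$P(\lambda v.x)=q_x(F_{s*x}(q_x)).$$
Write $p(x)$ for this value.

For $\mathsf{mbr}$ we obtain $F_s(q)=(\delta_{|s|}(P))^s=\varepsilon_s(p)$, because every history supplied by $(\cdot)^s$ begins with $s$. For $\mathsf{ips}$, the first entry $y=\delta_{|s|}(P)$ has $y(s)=\varepsilon_s(p)$. Calling this $c$, we get $F_s(q)=c*F_{s*c}(q_c)$ from (i). ∎

### 4.2. Relation to modified bar recursion

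The next encoding is a streamlined form of [7, Theorem 5.1].

**Theorem 4.2** ($\mathrm{HA}^\omega$)**.** *$\mathsf{IPS}\ge_T\mathsf{MBR}\ge_T\mathsf{MBR}'$ and $\mathsf{ips}\ge_T\mathsf{mbr}$.*

*Proof.* For $\alpha\colon(X\uplus X^{\mathbb N})^{\mathbb N}$, define $D(\alpha)(i)$ as follows. If $\alpha$ has an answer at a position $\le i$, take the first one, say at position $j$ with content $\beta$, and return $\beta(i-j)$. Otherwise return $\check\alpha(i)$. Then
$$D(\mathsf{call}(x)*\alpha)=x*D(\alpha),\qquad D(\mathsf{ans}(\beta)*\alpha)=\beta .$$
In particular $(q\circ D)_{\mathsf{call}(x)}=q_x\circ D$. Put
$$\delta_u(P)=\mathsf{ans}(\varepsilon_{\check u}(\lambda x.\,P(\mathsf{call}(x)))),\qquad \mathsf{MBR}_s(q)=D(\mathsf{IPS}_{\hat s}(\delta)(q\circ D)).$$
The first entry of the product is an answer, so $D$ returns its content. That content is $\varepsilon_s(\lambda x.\,q_x(\mathsf{MBR}_{s*x}(q_x)))$, as required.

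With numerical indices, the same formulas define $\mathsf{mbr}$ from $\mathsf{ips}$. Finally, $s*\mathsf{MBR}_s(q_s)$ satisfies the equation for $\mathsf{MBR}'_s$. ∎

To close the cycle, we let one step of $\mathsf{MBR}'$ make several moves, as in [7, §5.1]. The verification given there is replaced by Lemma 2.2.

**Theorem 4.3** ($\mathrm{HA}^\omega+\mathrm{BI}+\mathrm{CONT}$)**.** *$\mathsf{MBR}'\ge_T\mathsf{ips}$.*

*Proof.* Let $Y=X\times X^*$, regarded as the type of nonempty finite sequences. Write $\mathsf{flat}$ for the concatenation of a finite or infinite sequence over $Y$. For $p\colon Y\to R$, define $\mathsf{play}_n(p)\colon X^{\mathbb N}$ by
$$\mathsf{play}_n(p)=c*\mathsf{play}_{n+1}(\lambda t.\,p(c*t)),\qquad c=\varepsilon_n(\lambda x.\,p\langle x\rangle).\tag{i}$$
This is an ordinary primitive recursion on the output position, since $c$ does not involve $\mathsf{play}$.

We apply Lemma 2.2 with states $z=(n,q)$ and
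$$z\cdot t=(n+|t|,q_t),\qquad H(z)(p)=q(\mathsf{play}_n(p)).$$
Given $z$, run $\mathsf{MBR}'$ with outcome function $q\circ\mathsf{flat}$ and skewed selection functions
$$\nu_u(p)=\lambda i.\,\langle\mathsf{play}_{n+|\mathsf{flat}(u)|}(p)(i)\rangle .$$
Put $G(z,u)=q(\mathsf{flat}(\mathsf{MBR}'_u))$. The equation for $\mathsf{MBR}'$ gives
$$G(z,u)=q\big(\mathsf{flat}(u)*\mathsf{play}_{n+|\mathsf{flat}(u)|}(\lambda t.\,G(z,u*t))\big),$$
which is condition (1). Given $\alpha$, by $\mathrm{CONT}$ there is a $k$ such that $q$ is constant on the extensions of $[\mathsf{flat}(\alpha)](k)$. The sequence $\mathsf{flat}([\alpha](k))$ extends that segment, so condition (2) holds.

With $F$ as in the lemma, define
$$\mathsf{ips}_n(q)=\mathsf{play}_n(\lambda t.\,F(n+|t|,q_t)).$$
The lemma says precisely that $F(n,q)=q(\mathsf{ips}_n(q))$. By (i), $\mathsf{ips}_n(q)=c*\mathsf{ips}_{n+1}(q_c)$, where
$$c=\varepsilon_n(\lambda x.\,F(n+1,q_x))=\varepsilon_n(\lambda x.\,q_x(\mathsf{ips}_{n+1}(q_x))).\qquad∎$$

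**Remark 4.4.** Lemma 2.2 also gives $\mathsf{MBR}'\ge_T\mathsf{MBR}$ without changing types, as in [7, Theorem 4.10]. Take $z=(s,q)$, $\;z\cdot x=(s*x,q_x)$ and $H(z)=q\circ\varepsilon_s$. Let $G(z,u)=q(\mathsf{MBR}'_u)$, computed with outcome function $q$ and selection functions $\lambda v.\,\varepsilon_{s*v}$. Then $\varepsilon_s(\lambda x.\,F(s*x,q_x))$ solves the equation for $\mathsf{MBR}_s(q)$.

### 4.3. The realizability interpretation

The realizability interpretation of analysis reduces to realizing the following shift principle. The argument is that of [3] and [7, Theorem 4.3].

**Theorem 4.5** ($\mathrm{HA}^\omega+\mathrm{BI}+\mathrm{CONT}$)**.** *If the realizers of $B$ have discrete type, then $\mathsf{ips}_0$ modified realizes*
$$\forall n\,((A(n)\to B)\to A(n))\to(\forall n\,A(n)\to B)\to\forall n\,A(n).$$

*Proof.* Let $\varepsilon$ and $q$ realize the premises. Let $S(s)$ say that each $s_i$ realizes $A(i)$. Let $P(s)$ say that $s*\mathsf{ips}_{|s|}(q_s)$ realizes $\forall n\,A(n)$.

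If $\alpha\in S$, then $r=q(\alpha)$ realizes $B$, and $q_s$ is constantly $r$ for some $s=[\alpha](k)$. By induction on $i$, entry $i$ of $\mathsf{ips}_k(q_s)$ is $\varepsilon_{k+i}(\lambda x.r)$, which realizes $A(k+i)$. So $P(s)$ holds.

Now suppose $S(s)$, and that $P(s*x)$ holds for every realizer $x$ of $A(|s|)$. Then $\lambda x.\,q_{s*x}(\mathsf{ips}_{|s|+1}(q_{s*x}))$ realizes $A(|s|)\to B$. Its image $c$ under $\varepsilon_{|s|}$ therefore realizes $A(|s|)$. Hence $P(s*c)$ holds, and by the equation for $\mathsf{ips}$ this is $P(s)$. By $\mathrm{BI}$ we conclude $P(\langle\,\rangle)$. ∎

## 5. Comparison of the Two Classes

### 5.1. $\mathsf{IPS}\ge_T\mathsf{EPQ}$

**Theorem 5.1** ($\mathrm{HA}^\omega$)**.** *$\mathsf{IPS}\ge_T\mathsf{EPQ}$ and $\mathsf{ips}\ge_T\mathsf{epq}$, at the same outcome type.*

*Proof.* In the proof of Theorem 3.4, take $W_u(\omega',Q)=\mathsf{IPS}_u(\delta)(Q)$, or its simple version. Properties (ii) and (iii) still hold, and nothing else about $W$ was used. ∎

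### 5.2. $\mathsf{BR}\not\ge_T\mathsf{ips}$

Let $\mathcal C$ be the Kleene–Kreisel continuous functionals. We use the following standard facts [13, 15]:

- $\mathcal C$ is a model of $\mathrm{HA}^\omega+\mathrm{BI}+\mathrm{CONT}$;
- every sequence of elements of $\mathcal C_X$ belongs to $\mathcal C_{\mathbb N\to X}$;
- $\mathcal C$ contains a solution of $\mathsf{BR}$ at all types.

The idea of the proof is to perturb a functional near a point that no definable argument reaches. It comes from Tait's proof that the fan functional is not S1–S9 computable (see [8]). Here a logical relation takes the place of the analysis of computations.

Call an element of $\mathcal C$ *definable* if it is the value of a closed term of $T+\mathsf{BR}$. For a sequence $(a_k)$ in $\mathcal C$ and a **definable** $a$ of the same type, define $a_k\rightsquigarrow a$ by induction on the type.

- At $\mathbb B$ and $\mathbb N$: $\;a_k=a$ for all but finitely many $k$.
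- At products: componentwise.
- At $X^*$: $\;|a_k|\rightsquigarrow|a|$, and $(a_k*\mathbf 0)(i)\rightsquigarrow a_i$ for each $i<|a|$.
- At function types: $\;a_k(x_k)\rightsquigarrow a(x)$ whenever $x_k\rightsquigarrow x$.

By induction on types, changing finitely many $a_k$ does not affect this relation.

**Lemma 5.2.** *If $f$ is definable and $x_k\rightsquigarrow x$, then $f(x_k)\rightsquigarrow f(x)$.*

*Proof.* We show that $a\rightsquigarrow a$, as a constant sequence, for every definable $a$. This property is preserved by application, so it suffices to check the constants. For the combinators, pairing, projections, zero, successor and boolean operations it is immediate. Related numbers and lengths are eventually equal. So the recursor and the operations on finite sequences unfold the same finite number of times for almost all $k$, and the claim follows by induction on that number.

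For $\mathsf{BR}$, let $\omega_k\rightsquigarrow\omega$, $\;\phi_k\rightsquigarrow\phi$ and $q_k\rightsquigarrow q$, where the subscript $k$ now indexes the sequences. Let $B_k$ and $B$ be the resulting functions on $X^*$. Call $s$ *good* if $B_k(s_k)\rightsquigarrow B(s)$ whenever $s_k\rightsquigarrow s$.

Suppose $s_k\rightsquigarrow s$. Then $s_k*\mathbf 0\rightsquigarrow s*\mathbf 0$, so for almost all $k$ the test for $B_k(s_k)$ has the same result as the test for $B(s)$.

- If the test holds, then $q_k(s_k*\mathbf 0)\rightsquigarrow q(s*\mathbf 0)$ gives $B_k(s_k)\rightsquigarrow B(s)$.
- If it fails and every $s*x$ is good, then $\lambda x.\,B_k(s_k*x)\rightsquigarrow\lambda x.\,B(s*x)$. Applying $\phi_k(s_k)\rightsquigarrow\phi(s)$ gives $B_k(s_k)\rightsquigarrow B(s)$ again.

So if $s$ is not good, the test fails at $s$ and some $s*x$ is not good. Dependent choice then yields an infinite extension of $s$ along which the test fails at every length $\ge|s|$. This contradicts the continuity of $\omega$. Hence every $s$ is good. ∎

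**Theorem 5.3.** *$\mathsf{BR}$ does not define $\mathsf{ips}$ over $\mathrm{HA}^\omega+\mathrm{BI}+\mathrm{CONT}$, even for $X=R=\mathbb B$.*

*Proof.* Otherwise a definable element of $\mathcal C$ solves the equation for $\mathsf{ips}$. Take $\varepsilon_n(p)=p(\mathsf{tt})$ and put $E_n(q)=q(\mathsf{ips}_n(q))$. This is the usual exhaustive search over Cantor space [2, 6].

For $u\colon\mathbb B^*$, let $\chi^u(\alpha)=\mathsf{tt}$ exactly when $\alpha$ extends $u$. We claim that $E_n(\chi^u)=\mathsf{tt}$ for all $n$, by induction on $|u|$. The empty case is clear. If $u=b*v$, then $(\chi^u)_b=\chi^v$, while $(\chi^u)_x$ is constantly $\mathsf{ff}$ for $x\ne b$. So $\varepsilon_n$ receives the predicate "$x=b$" and returns $b$. Thus $E_n(\chi^u)=E_{n+1}(\chi^v)=\mathsf{tt}$.

There are only countably many definable elements, so we can choose $\gamma\colon\mathbb B^{\mathbb N}$ that is not definable. Then
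$$\chi^{[\gamma](k)}\rightsquigarrow\lambda\alpha.\,\mathsf{ff}.$$
Indeed, if $\alpha_k\rightsquigarrow\alpha$ then $\alpha$ is definable, so $\alpha(i)\ne\gamma(i)$ for some $i$. Hence $\alpha_k(i)\ne\gamma(i)$, and so $\chi^{[\gamma](k)}(\alpha_k)=\mathsf{ff}$, for almost all $k$.

By Lemma 5.2, $E_0(\chi^{[\gamma](k)})=E_0(\lambda\alpha.\mathsf{ff})=\mathsf{ff}$ for almost all $k$. This contradicts the claim. ∎

## 6. Summary of Results

**Theorem 6.1** (Escardó and Oliva)**.**

1. *Over $\mathrm{HA}^\omega+\mathrm{BI}$, the six explicit schemes are $T$-equivalent.*
2. *Over $\mathrm{HA}^\omega+\mathrm{BI}+\mathrm{CONT}$, the five implicit schemes are $T$-equivalent.*
3. *Over the latter theory, every implicit scheme defines every explicit scheme, and no explicit scheme defines an implicit one.*

*Proof.* (1) By Theorem 3.3, $\mathsf{core}$ defines the four explicit products. Theorems 3.3–3.6 give
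$$\mathsf{eps}\ge_T\mathsf{epq}\ge_T\mathsf{core},\qquad \mathsf{EPS}\ge_T\mathsf{SBR}\ge_T\mathsf{BR},\qquad \mathsf{EPQ}\ge_T\mathsf{BR}\ge_T\mathsf{core}.$$

(2) Theorems 4.1–4.3 give
$$\mathsf{ips}\ge_T\mathsf{mbr}\ge_T\mathsf{MBR}\ge_T\mathsf{MBR}'\ge_T\mathsf{ips},\qquad \mathsf{ips}\ge_T\mathsf{IPS}\ge_T\mathsf{MBR}.$$

(3) By Theorems 5.1 and 3.5, $\mathsf{IPS}$ with outcome type $\mathbb N$ defines $\mathsf{BR}$ with result type $\mathbb N$. By Theorem 3.6 it therefore defines $\mathsf{core}$ at all types. Parts (1) and (2) now give the first assertion, and together with Theorem 5.3 they give the second. ∎

Each numbered inter-definability theorem of [7] is recovered under the same or weaker assumptions. The table lists what is needed beyond $\mathrm{HA}^\omega$.

| Reduction | Theorem in [7] | Assumed there | Assumed here |
|---|---|---|---|
| $\mathsf{epq}\ge_T\mathsf{eps}$ | 3.7 | BI | nothing |
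| $\mathsf{eps}\ge_T\mathsf{EPS}\ge_T\mathsf{SBR}$ | 3.13, 3.18 | nothing | nothing |
| $\mathsf{eps}\ge_T\mathsf{epq}$, $\;\mathsf{SBR}\ge_T\mathsf{BR}$ | taken from [10] | not proved there | nothing |
| $\mathsf{BR}\ge_T\mathsf{EPQ}$ | 3.16 | BI | BI |
| $\mathsf{ips}\ge_T\mathsf{IPS}$, $\;\mathsf{ips}\ge_T\mathsf{mbr}\ge_T\mathsf{MBR}$ | 4.5, 5.1, 4.9 | nothing | nothing |
| $\mathsf{MBR}=_T\mathsf{MBR}'$, $\;\mathsf{MBR}\ge_T\mathsf{IPS}$ | 4.10, 5.6 | BI, CONT | BI, CONT |
| $\mathsf{IPS}\ge_T\mathsf{EPQ}$, same outcome type | 5.8 | Spector's condition | nothing |

**Remark 6.2.** In [7], the passage from a dependent product to its simple version is treated as evident. Setting $\varepsilon_s=\varepsilon_{|s|}$ does solve the simple equation, provided the resulting value depends on $s$ only through $|s|$. That is a uniqueness property, which Definition 2.1 does not supply. We have therefore not used these directions as steps. They follow from Theorem 6.1 over the theories stated there, and we do not claim them over $\mathrm{HA}^\omega$ alone.

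The other two questions of [7, §6], on weakening the assumptions for $\mathsf{BR}\ge_T\mathsf{EPQ}$ and $\mathsf{MBR}\ge_T\mathsf{IPS}$, are not settled here. In our proofs of both, the extra assumptions serve only to apply Lemma 2.2.
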